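\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}
\makeatletter
\def\thm@space@setup{\thm@preskip=\parskip \thm@postskip=0pt}
\makeatother

\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\U}[2]{\mathbf{1}^{#1}_{#2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rems}[Theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the invariant integral on a
C$^*$-algebraic partial compact quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of De Commer's theorem that a
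C$^*$-algebraic partial compact quantum group has a unique invariant integral.
By Bessel's inequality, any state in a minimal left ideal of a convolution
semigroup is already invariant, and it yields a whole column of the integral at
once. The proof needs no averaging, idempotent states or convexity. It also
shows that De Commer's second density condition can be replaced by the symmetry
of a relation on the object set, and this symmetry is necessary.
\end{abstract}

\section*{Introduction}

\emph{C$^*$-algebraic partial compact quantum groups} were defined by
K.~De Commer \cite{DC} as quantum analogues of proper groupoids over a discrete
set $I$ of objects. They extend Hayashi's compact quantum groups of face type
\cite{Hay}, and for $|I|=1$ they are Woronowicz's compact quantum groups
\cite{Wor}. In the algebraic theory of \cite{DCT} an invariant integral is part
of the definition. The main general result of \cite{DC}, Theorem 2.11 there,
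says that in the C$^*$-algebraic theory its existence and uniqueness follow from
two density conditions, (D1) and (D2).

The proof in \cite{DC} has two stages. The first is Van Daele's construction of
the Haar state \cite{VD,MVD}, carried out in each diagonal corner of the function
algebra. It consists of a Ces\`aro limit, a mean square computation which passes
invariance on to dominated functionals, and a finite intersection argument. The
second stage derives from (D2) a separation property of the convolution product,
and uses it to extend invariance to the remaining corners and functionals.

In this paper, one norm estimate takes the place of both stages. Here is an
outline for $|I|=1$. Let $\nu$ be a state in a minimal closed left ideal of the
semigroup of states, and let $b$ be a finite column of elements of the form
$(\id\otimes\nu)\Delta(x)$. By minimality, convolving $b$ with a state can be
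undone by convolving with another state, so it cannot decrease $\|b\|$. But if
$\nu$ is not invariant, then (D1) and Bessel's inequality give a column $b$ and a
vector state for which the norm does decrease. For general $I$ the argument is
the same, and the off-diagonal functionals need no separate treatment.

Some of the ingredients have a long history. Looking for an average which further
averaging cannot improve is von Neumann's approach to Haar measure \cite{vN}.
Minimal left ideals are a standard tool for compact semigroups, going back to
Ellis \cite{Ell} and others; see Marrakchi \cite[Section 2]{Mar} for their use in
operator algebras. Closest to our starting point is recent work of Faal, Ebrahimi
Vishki and Khosravi on Hopf--von Neumann algebras \cite{FEK}. From a minimal left
ideal they obtain an idempotent state $\varphi$ with
$\varphi*\omega*\varphi=\varphi$ for all states $\omega$, and their results
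recover the Haar state of a compact quantum group. We do not pass through
idempotents. Our contribution is the estimate for norms of columns in
Proposition \ref{PropScalar}, which plays the part of the mean square computation
of Woronowicz and Van Daele.

The paper is arranged as follows. The \emph{first section} recalls the axioms and
sets up convolution. The \emph{second section} proves the theorem. Only basic
C$^*$-algebra theory is assumed, and none of the results mentioned above is used.

\section{C$^*$-algebraic partial compact quantum groups}

Tensor products of C$^*$-algebras are minimal, $M(A)$ is the multiplier algebra
of $A$, and $[\,\cdot\,]$ stands for closed linear span. Inner products are
linear in the first variable, and
$\omega_{\eta,\zeta}=\langle\,\cdot\;\eta,\zeta\rangle$.

\subsection{The axioms}

\begin{Def}[\cite{DC}]
A \emph{C$^*$-algebraic $I$-partial compact quantum semigroup} $\mathscr{G}$ is a
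C$^*$-algebra $A$ with mutually orthogonal, possibly zero, projections
$\U{k}{l}\in A$ ($k,l\in I$) and a $^*$-homomorphism
$\Delta:A\to M(A\otimes A)$ such that
\begin{itemize}
\item[(U1)] $\sum_{k,l}\U{k}{l}=1$ strictly,
\item[(U2)] $\Delta(\U{k}{l})=\sum_m\U{k}{m}\otimes\U{m}{l}$ strictly,
\item[(C)] $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$, using the
strictly continuous extensions.
\end{itemize}
Put $\Delta(1)=\sum_{k,l,m}\U{k}{m}\otimes\U{m}{l}$ and $P=\sum_k\U{k}{k}$. Then
$\mathscr{G}$ is a \emph{C$^*$-algebraic $I$-partial compact quantum group} if
moreover
\begin{itemize}
\item[(U3)] $\U{k}{k}\neq0$ for every $k$,
\item[(D1)] $(A\otimes A)\Delta(1)=[(A\otimes1)\Delta(A)]=[(1\otimes A)\Delta(A)]$,
\item[(D2)] $A=[(\omega\otimes\id)\Delta(PAP)\mid\omega\in A^*]
=[(\id\otimes\omega)\Delta(PAP)\mid\omega\in A^*]$.
\end{itemize}
\end{Def}

Write $k\sim l$ if $\U{k}{l}\neq0$. This relation is transitive by (U2). We will
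use (D2) only through the following consequence, which is also part of
\cite[Lemma 2.6]{DC}.

\begin{Lem}\label{LemSym}
If \textup{(D2)} holds, then $\sim$ is symmetric.
\end{Lem}

\begin{proof}
By (U2),
\begin{equation}\label{EqUnits}
\Delta(\U{k}{n})(1\otimes\U{l}{m})=\delta_{m,n}\,\U{k}{l}\otimes\U{l}{m}.
\end{equation}
If $\U{l}{k}=0$, this gives $\Delta(\U{p}{p})(1\otimes\U{k}{l})=0$ for all $p$,
so $\Delta(PAP)(1\otimes\U{k}{l})=0$. Then $A\U{k}{l}=0$ by (D2), and
$\U{k}{l}=0$.
\end{proof}

\subsection{Convolution}

Assume (D1). For $\chi,\theta\in A^*$ and $x\in A$, put
\[
\chi*\theta=(\chi\otimes\theta)\Delta,\qquad
\theta*x=(\id\otimes\theta)\Delta(x).
\]
Since $(1\otimes A)\Delta(A)\subseteq A\otimes A$, and the functionals
$\theta(e\,\cdot\,)$ with $\theta\in A^*$, $e\in A$ are norm dense in $A^*$, we
have $\theta*x\in A$. As $(\chi*\theta)(x)=\chi(\theta*x)$, the map
$\chi\mapsto\chi*\theta$ is weak$^*$-continuous. By (C), convolution is
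associative and $\chi*(\theta*x)=(\chi*\theta)*x$. By \eqref{EqUnits},
\begin{equation}\label{EqSupp}
\theta*(x\U{k}{n})=\delta_{m,n}\,(\theta*x)\U{k}{l}
\qquad\text{whenever }\theta=\theta(\,\cdot\;\U{l}{m}).
\end{equation}

Let $S_{kl}$ be the set of states $\omega$ on $A$ with $\omega(\U{k}{l})=1$. It is
weak$^*$-compact, it is non-empty exactly when $k\sim l$, and its elements satisfy
$\omega=\omega(\U{k}{l}\,\cdot\,\U{k}{l})$. By (U2),
\begin{equation}\label{EqStates}
\mu*\U{k}{m}=\U{k}{l}\quad\text{for }\mu\in S_{lm},
\qquad\text{so}\qquad S_{kl}*S_{lm}\subseteq S_{km}.
\end{equation}

We let $A$ act on a Hilbert space $\Hsp$ by its universal representation, so that
every state is a vector state and $M(A\otimes A)$ acts on $\Hsp\otimes\Hsp$. A
\emph{column} $b$ with entries $b_1,\dots,b_r\in A$ is viewed as an operator
$\Hsp\to\Hsp^r$. Thus $b^*b=\sum_ib_i^*b_i$, and $\theta*b$ is defined entrywise.
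If $\xi,\eta\in\Hsp$ are unit vectors and $\{\zeta_j\}$ is an orthonormal basis of
$\Hsp$, then
$\Delta(b_i)(\xi\otimes\eta)=\sum_j(\omega_{\eta,\zeta_j}*b_i)\xi\otimes\zeta_j$.
Summing the squared norms over $i$, we get Bessel's inequality in the form
\begin{equation}\label{EqBessel}
\sum_j\|(\omega_{\eta,\zeta_j}*b)\xi\|^2
=\langle\Delta(b^*b)(\xi\otimes\eta),\xi\otimes\eta\rangle\leq\|b\|^2 .
\end{equation}
Taking a basis which contains $\eta$, we see in particular that
$\|\sigma*b\|\leq\|b\|$ for every state $\sigma$.

\section{The invariant integral}

Put $\lambda_k=\sum_m\U{k}{m}$ and $\rho_m=\sum_k\U{k}{m}$ in $M(A)$.

\begin{Def}[\cite{DC}]
An \emph{invariant integral} is a weight $\phi:A^+\to[0,+\infty]$ such that, for
all $x\in A^+$ and all states $\omega$ on $A$,
\begin{itemize}
\item[(I1)] $\phi(\U{k}{m})=1$ whenever $k\sim m$,
\item[(I2)] $\phi(x)=\sum_{k,m}\phi(\U{k}{m}x\U{k}{m})$,
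\item[(I3$_\ell$)] $\phi((\omega\otimes\id)\Delta(x))
=\sum_k\omega(\lambda_k)\phi(\lambda_kx\lambda_k)$,
\item[(I3$_r$)] $\phi((\id\otimes\omega)\Delta(x))
=\sum_m\omega(\rho_m)\phi(\rho_mx\rho_m)$,
\end{itemize}
where $0\cdot\infty=0$.
\end{Def}

\begin{Theorem}\label{TheoMain}
Let $\mathscr{G}$ be a C$^*$-algebraic $I$-partial compact quantum semigroup which
satisfies \textup{(U3)} and \textup{(D1)}, and for which $\sim$ is symmetric. Then
$\mathscr{G}$ has exactly one invariant integral. In particular, this holds for
every C$^*$-algebraic $I$-partial compact quantum group.
\end{Theorem}

The last assertion follows from the first by Lemma \ref{LemSym}. For the proof of
the first, we assume its hypotheses and fix $m\in I$. We begin with a state whose
translates can all be translated back.

\begin{Lem}\label{LemReturn}
There is $\nu\in S_{mm}$ such that, for every $k\in I$ and $\mu\in S_{km}$, some
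$\sigma\in S_{mk}$ satisfies $\sigma*\mu*\nu=\nu$.
\end{Lem}

\begin{proof}
By (U3), compactness and Zorn's lemma, there is a minimal non-empty closed set
$L\subseteq S_{mm}$ with $S_{mm}*L\subseteq L$. Take any $\nu\in L$, and let
$\mu\in S_{km}$. The set $S_{mk}*\mu*\nu$ is non-empty because $\sim$ is
symmetric, and compact as a continuous image of $S_{mk}$. By \eqref{EqStates}, it
lies in $L$ and is stable under left convolution by $S_{mm}$. So it equals $L$, and
contains $\nu$.
\end{proof}

The density condition (D1) enters as follows.

\begin{Lem}\label{LemColumn}
Let $\theta\in A^*$ be non-zero, with $\theta=\theta(\,\cdot\;\U{k}{m})$. Then
there is a column $a$ with entries in $A\U{m}{m}$ such that
$\|(\theta*a)\xi\|\geq\|\xi\|$ for all $\xi\in\U{m}{k}\Hsp$.
\end{Lem}

\begin{proof}
Choose $d\in A\U{k}{m}$ with $\theta(d)=1$. The element $\U{m}{k}\otimes d$ is
fixed by right multiplication with $\Delta(\U{m}{m})$, and with $\Delta(1)$. By
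(D1), it is therefore a norm limit of finite sums $\sum_i(c_i\otimes1)\Delta(a_i)$
with $c_i\in A$ and $a_i\in A\U{m}{m}$. Applying $\id\otimes\theta$, we find a row
$c$ and a column $a$ with $\|\U{m}{k}-c\,(\theta*a)\|\leq\frac12$. Hence
$2\|c\|\,\|(\theta*a)\xi\|\geq\|\xi\|$ for $\xi\in\U{m}{k}\Hsp$, and it remains to
multiply $a$ by $2\|c\|$.
\end{proof}

We can now prove the key estimate.

\begin{Prop}\label{PropScalar}
Let $\nu$ be as in Lemma \ref{LemReturn}. Then $(\nu*x)\U{k}{m}\in\C\U{k}{m}$ for
all $x\in A$ and $k\in I$.
\end{Prop}

\begin{proof}
Take unit vectors $\eta\in\U{k}{m}\Hsp$ and $\zeta\in\Hsp$ with $\zeta\perp\eta$.
Put $\mu=\omega_{\eta,\eta}\in S_{km}$ and $\chi=\omega_{\eta,\zeta}$. We claim
that $\chi*\nu=0$.

Suppose not. By \eqref{EqSupp}, we have
$(\chi*\nu)(x\U{k}{m})=\chi((\nu*x)\U{k}{m})=(\chi*\nu)(x)$. So Lemma
\ref{LemColumn} applies to $\theta=\chi*\nu$ and gives a column $a$. Put
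$b=\nu*a$. As $\chi*b=\theta*a$, inequality \eqref{EqBessel} shows that, for each
unit vector $\xi\in\U{m}{k}\Hsp$,
\[
\|(\mu*b)\xi\|^2+1\;\leq\;\|(\mu*b)\xi\|^2+\|(\chi*b)\xi\|^2\;\leq\;\|b\|^2 .
\]
Now $\U{m}{k}\neq0$ by symmetry, and \eqref{EqSupp} gives first $b=b\U{m}{m}$ and
then $\mu*b=(\mu*b)\U{m}{k}$. Hence $\|\mu*b\|^2+1\leq\|b\|^2$. But with $\sigma$
as in Lemma \ref{LemReturn} we have $b=\sigma*(\mu*b)$, so $\|b\|\leq\|\mu*b\|$.
This contradiction proves the claim.

The claim says that $\langle(\nu*x)\eta,\zeta\rangle=0$ for all such $\eta$ and
$\zeta$. So every non-zero vector in $\U{k}{m}\Hsp$ is an eigenvector of $\nu*x$,
which therefore acts on this subspace as a scalar.
\end{proof}

\begin{Cor}\label{CorLeft}
There are functionals $\phi_{km}$ $(k\in I)$, with $\phi_{km}\in S_{km}$ if
$k\sim m$ and $\phi_{km}=0$ otherwise, such that
\begin{equation}\label{EqLeft}
(\id\otimes\phi_{km})\Delta(x)=\sum_p\phi_{pm}(x)\U{p}{k},\qquad x\in A,\ k\in I .
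\end{equation}
\end{Cor}

\begin{proof}
For $k\sim m$, define $\phi_{km}$ by $(\nu*x)\U{k}{m}=\phi_{km}(x)\U{k}{m}$.
Applying any $\mu\in S_{km}$ shows that $\phi_{km}=\mu*\nu\in S_{km}$. Put
$\phi_{km}=0$ for the other $k$. By (U1) and \eqref{EqSupp}, we have the norm
convergent sums
\[
\nu*x=\sum_{p,n}\nu*(x\U{p}{n})=\sum_p(\nu*x)\U{p}{m}=\sum_p\phi_{pm}(x)\U{p}{m}.
\]
If $k\sim m$, convolving with $\mu\in S_{km}$ gives \eqref{EqLeft}, by
\eqref{EqStates}. If $k\not\sim m$, no $p$ satisfies both $p\sim k$ and $p\sim m$,
so both sides of \eqref{EqLeft} vanish.
\end{proof}

What remains is the usual comparison of a left with a right integral, compare
\cite[Lemma 2.12]{DC}.

\begin{proof}[Proof (of Theorem \ref{TheoMain})]
Apply Corollary \ref{CorLeft} for every $m$, and put $\phi=\sum_{k,m}\phi_{km}$ on
$A^+$. As $\phi_{km}$ is supported on $\U{k}{m}$, this weight satisfies (I1) and
(I2). For $x\in A^+$ and a state $\omega$, equation \eqref{EqLeft} gives
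\[
\phi((\omega\otimes\id)\Delta(x))=\sum_{k,m,p}\omega(\U{p}{k})\phi_{pm}(x)
=\sum_p\omega(\lambda_p)\phi(\lambda_px\lambda_p),
\]
all terms being non-negative. So (I3$_\ell$) holds.

The hypotheses of the theorem are preserved when we flip the legs of $\Delta$ and
exchange $\U{k}{l}$ with $\U{l}{k}$. Hence there is also a weight
$\psi=\sum_{k,m}\psi_{km}$ satisfying (I1), (I2) and (I3$_r$), where
$\psi_{km}\in S_{km}$ if $k\sim m$, $\psi_{km}=0$ otherwise, and
\[
(\psi_{km}\otimes\id)\Delta(x)=\sum_p\psi_{kp}(x)\U{m}{p},\qquad x\in A.
\]

Let $\phi'$ be any weight satisfying (I1), (I2) and (I3$_\ell$). If $k\sim m$ and
$x\in\U{k}{m}A\U{k}{m}$ is positive, then
$(\psi_{kk}\otimes\id)\Delta(x)=\psi(x)\U{k}{m}$. So (I1), and (I3$_\ell$) with
$\omega=\psi_{kk}$, give
\[
\psi(x)=\phi'((\psi_{kk}\otimes\id)\Delta(x))=\phi'(\lambda_kx\lambda_k)=\phi'(x).
\]
By (I2), $\phi'=\psi$. Taking $\phi'=\phi$ shows that $\phi=\psi$ is an invariant
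integral, and taking for $\phi'$ an arbitrary invariant integral shows that it is
the only one.
\end{proof}

\begin{Rems}
\begin{enumerate}
\item The symmetry of $\sim$ is necessary. Indeed, let $\phi$ be an invariant
integral, let $k\sim l$ and take $\omega\in S_{kl}$. Then
$(\omega\otimes\id)\Delta(\U{k}{k})=\U{l}{k}$, so (I3$_\ell$) gives
$\phi(\U{l}{k})=\phi(\U{k}{k})=1$, and $l\sim k$. Thus, under (U3) and (D1), an
invariant integral exists if and only if $\sim$ is an equivalence relation.
\item In \cite[Remark 2.7]{DC} it is asked whether (D2) is equivalent to $\sim$
being an equivalence relation. We do not decide this. Theorem \ref{TheoMain} shows
that the answer has no bearing on the existence or uniqueness of the integral.
\end{enumerate}
\end{Rems}

\end{document}
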